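\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}

\title{Free vibrations of a MEMS membrane at every voltage below pull-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the undamped wave equation for a membrane in an electrostatic field of strength $\lambda$, which has a stable steady state $u_\lambda$ for $\lambda<\lambda_*$. Garc\'ia-Azpeitia and Lessard found local branches of periodic solutions bifurcating from $u_\lambda$ at countably many non-resonant values of $\lambda$. We prove that, for \emph{every} $\lambda\in(0,\lambda_*)$ and \emph{every} linear mode, resonant or not, $u_\lambda$ is the limit of a family of smooth periodic solutions whose frequencies have one-sided density one at the linear frequency. Consequently, free vibrations exist if and only if $\lambda<\lambda_*$, and for each such $\lambda$ almost every $T>0$ is a period. We also show that every rational frequency crossed by a linear frequency gives a global branch. The proofs are not computer-assisted.
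\end{abstract}

\section{Introduction}

A basic microelectromechanical system (MEMS) is an elastic strip held over a grounded plate and pulled towards it by an applied voltage. If damping is ignored, the deflection of the strip satisfies
\begin{equation}\label{eq}
U_{tt}-U_{xx}+\frac{\lambda}{(1+U)^2}=0,\qquad x\in I=(-\pi/2,\pi/2),\qquad U(t,\pm\pi/2)=0,
\end{equation}
where $\lambda>0$ measures the voltage; see the survey \cite{LW}. The strip hits the plate when $U=-1$. Much of the literature concerns this \emph{touchdown} \cite{CL,GHL}, whereas periodic solutions describe a device that oscillates forever without it. By a periodic solution we mean a continuous time-periodic function $U>-1$ that vanishes at $x=\pm\pi/2$ and satisfies \eqref{eq} weakly. We call it a \emph{free vibration} if it depends on $t$.

For $\lambda$ below the pull-in value $\lambda_*$ there are a stable steady state $u_\lambda$ and an unstable one, and they merge at $\lambda_*$ (see \cite{GG} and Section~\ref{s:steady}). The linearization at $u_\lambda$ is governed by the Dirichlet operator
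\[
A=-\partial_x^2-V,\qquad V=2\lambda(1+u_\lambda)^{-3}.
\]
We denote its eigenvalues by $\mu_l=\omega_l^2$, $l\ge1$, and its $L^2$-normalized eigenfunctions by $v_l$.

Garc\'ia-Azpeitia and Lessard \cite{GL} proved that a local branch of free vibrations bifurcates from $u_\lambda$ at infinitely many values $\lambda_0$, at which some $\omega_k(\lambda_0)$ is rational and non-resonant. As in \cite{Ra67,BN,Ki}, the rational frequency removes the small divisors. Their branches are parametrized by the voltage and have no specified length, so they do not show that a device with a given $\lambda$ has any free vibration.

At a fixed voltage the frequency must vary, and small divisors appear. Craig and Wayne \cite{CW} constructed Cantor families of periodic solutions of one-dimensional wave equations under generic non-resonance and twist hypotheses; see also \cite{Ba} for families of measure zero. For constant coefficients and odd nonlinearities, no positive mass has to be excluded \cite{BK,Po}, and completely resonant equations are treated in \cite{GMP,BB06,BaBe}. These results do not cover \eqref{eq} for all $\lambda$. The potential $V$ is not constant and the nonlinearity is quadratic. Moreover, as $\omega_k$ decreases strictly with $\lambda$ and $l-1<\omega_l<l$, exact resonances $\omega_l=j\omega_k$ occur at a dense set of voltages. Our main theorem has no hypothesis on $\lambda$ or on the mode.

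\begin{theorem}\label{t:main}
Let $\lambda\in(0,\lambda_*)$. For each $k\ge1$ there are a number $\alpha_k>0$ and a Borel set $\cE_k\subset(0,\mu_k)$, with
\[
\lim_{\eta\to0}\ \inf_{k\ge1}\ \frac{|\cE_k\cap(0,\eta)|}{\eta}=1,
\]
such that for every $\delta\in\cE_k$ equation \eqref{eq} has a $C^\infty$ free vibration of minimal period $2\pi/\omega$, where $\omega=\sqrt{\mu_k-\delta}$, of the form
\[
U(t,x)=u_\lambda(x)+\sqrt{\delta/\alpha_k}\,\cos(\omega t)\,v_k(x)+O(\delta).
\]
The remainder is $O(\delta)$ in every $C^m$ norm, and in $C^0$ uniformly in $k$. Furthermore,
\begin{equation}\label{sym}
U(t,x)=U(-t,x)=U(t+(k+1)\pi/\omega,-x).
\end{equation}
\end{theorem}

The range of voltages is optimal, and the uniformity in $k$ lets us prescribe the period.

\begin{theorem}\label{t:period}
Equation \eqref{eq} with $\lambda>0$ has a free vibration if and only if $\lambda<\lambda_*$. For each $\lambda\in(0,\lambda_*)$ and almost every $T>0$, there is a sequence of $C^\infty$ free vibrations of period $T$ (not necessarily minimal) that converges uniformly to $u_\lambda$. There is no such sequence for $T=2\pi$.
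\end{theorem}

In the setting of \cite{GL}, where the frequency is rational and the voltage varies, we obtain a global branch without assuming non-resonance.

\begin{theorem}\label{t:global}
Let $k\ge1$, let $\omega\in(\omega_k(\lambda_*),k)$ be rational, and define $\lambda_0$ by $\omega_k(\lambda_0)=\omega$. There is a connected set $\cC\subset(0,\lambda_*)\times C^0$ containing $(\lambda_0,u_{\lambda_0})$, made of free vibrations of period $2\pi/\omega$ and of stable steady states that are limits of them, such that at least one of the following holds:
\begin{itemize}
\item[(a)] $\cC$ approaches touchdown, that is, $\inf_{\cC}\min(1+U)=0$;
\item[(b)] the closure of $\cC$ contains an unstable steady state or $(\lambda_*,u_{\lambda_*})$.
\end{itemize}
If $\mu_l(\lambda_0)\ne j^2\omega^2$ for all $(j,l)\ne(1,k)$ with $j\ge0$, then near $(\lambda_0,u_{\lambda_0})$ the set $\cC$ is a curve of smooth solutions satisfying \eqref{sym} and
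\[
U=u_{\lambda_0}+b\cos(\omega t)v_k+O_{C^m}(b^2),\qquad \lambda=\lambda_0-\frac{\alpha_k}{|\mu_k'(\lambda_0)|}\,b^2+O(b^3).
\]
\end{theorem}

The last formula sharpens the estimate $\lambda=\lambda_0+O(b)$ of \cite{GL} and shows that these bifurcations are subcritical pitchforks.

The proof of Theorem~\ref{t:main} rests on three facts that hold for all $\lambda$ and $k$. In the symmetry class \eqref{sym} there are no quadratic interactions among nearly resonant modes. The twist coefficient $\alpha_k$ is positive. Finally, the amplitude dependence of the frequency detunes every exact resonance. These facts allow us to solve a large Galerkin truncation by a Lyapunov--Schmidt reduction. We remove the truncation by a Newton iteration in the spirit of \cite{CW}. It uses monotonicity of eigenvalues in the frequency as in \cite{Bo,BB10}, a localization argument of IMS type \cite{CFKS}, and the conjugation argument of Combes and Thomas \cite{CT}.

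Section~\ref{sec:2} contains the proofs of Theorems~\ref{t:main} and~\ref{t:period}, and Section~\ref{sec:3} that of Theorem~\ref{t:global}.

\section{Existence of periodic solutions at every voltage below pull-in}\label{sec:2}

We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(I)$. In this section, the positive constants $c$, $C$ and those implicit in $O(\cdot)$ depend only on $\lambda$ unless stated otherwise.

\subsection{Properties of the steady states}\label{s:steady}

If $u$ is a steady state, then $w=1+u$ satisfies $w''=\lambda w^{-2}$. It is convex and symmetric about its minimum point, hence even. Integrating the equation shows that the steady states form one curve, parametrized by $\tau>0$:
\[
w=\frac{\cosh^2s}{\cosh^2\tau},\qquad \kappa x=s+\sinh s\cosh s,\qquad |s|\le\tau,
\]
\[
\kappa=\frac2\pi(\tau+\sinh\tau\cosh\tau),\qquad \lambda=\frac{\kappa^2}{2\cosh^6\tau},\qquad V=\frac{\kappa^2}{\cosh^6s}.
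\]
The derivative $d\lambda/d\tau$ has the sign of $\zeta(\tau)$, where $\zeta(s)=2-\sinh^2s-3s\tanh s$. This function is decreasing on $(0,\infty)$ and has one zero $\tau_*$ there. Then $\lambda_*=\lambda(\tau_*)$, the states $u_\lambda$ correspond to $\tau\le\tau_*$, and the unstable states to $\tau>\tau_*$.

The function $Z=2w-3xw'=\zeta(s)/\cosh^2\tau$ solves $Z''+VZ=0$. For $\lambda<\lambda_*$ it is positive on $\bar I$, so $\mu_1>0$ and $A^{-1}$ preserves positivity. Since $A\partial_\lambda u_\lambda=-w^{-2}$, we get $\partial_\lambda V>0$, and so
\[
\mu_l'(\lambda)=-\langle\partial_\lambda V\,v_l,v_l\rangle<0.
\]

\begin{proposition}\label{p:V}
For $\lambda\in(0,\lambda_*]$, the potential $V$ is even and decreasing in $|x|$, $\min V=2\lambda$, and
\begin{gather*}
1\le w^{-1}<1.64,\qquad \max V<1.26,\qquad \max V<4.42\min V,\\
\max V-\min V<1,\qquad \frac1\pi\int_IV<0.78,\qquad |V'|<0.9.
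\end{gather*}
\end{proposition}

\begin{proof}
Let $\sinh\tau_0=0.8$, so that $\tau_0=0.7326\ldots$ and $\cosh^2\tau_0=1.64$. Then $\zeta(\tau_0)<-0.01$, so $\tau\le\tau_*<\tau_0$. The quantities $\max w^{-1}$, $\max V$, $\max V/\min V$, $\max V-\min V$ and $\frac1\pi\int V$ are equal to
\[
\cosh^2\tau,\quad \kappa^2,\quad \cosh^6\tau,\quad \kappa^2(1-\cosh^{-6}\tau),\quad \tfrac{4\kappa}{\pi}\bigl(\tanh\tau-\tfrac13\tanh^3\tau\bigr).
\]
Also $|V'|=3\kappa^3|\sinh s|/\cosh^9s<0.63\kappa^3$, since the quotient is largest when $\sinh^2s=1/8$. These six bounds increase with $\tau$. It suffices to evaluate them at $\tau_0$, where $\kappa=1.1186\ldots$.
\end{proof}

The next proof is the classical test with the first eigenfunction.

\begin{proposition}\label{p:none}
If $U$ is a periodic solution with $\lambda\ge\lambda_*$, then $\lambda=\lambda_*$ and $U=u_{\lambda_*}$.
\end{proposition}

\begin{proof}
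Take $w$ and $Z$ at $\lambda_*$, so that $Z>0$ in $I$ and $Z(\pm\pi/2)=0$. Let $z=U-u_{\lambda_*}$. Testing the equation for $z$ with $Z$ over one period gives
\[
\iint Z\,\bigl[\lambda(w+z)^{-2}-\lambda_*w^{-2}+2\lambda_*w^{-3}z\bigr]=0.
\]
By strict convexity, the bracket is positive unless $\lambda=\lambda_*$ and $z=0$.
\end{proof}

\subsection{Properties of the linear elliptic operator}

From now on $\lambda\in(0,\lambda_*)$ is fixed. Put $m_l=l^2-\mu_l$ and $\theta_l=l-\omega_l=m_l/(l+\omega_l)$. The min-max principle and Proposition~\ref{p:V} give
\begin{equation}\label{eig}
2\lambda\le m_l\le\max V<1.26,\qquad \mu_{l+1}-\mu_l>2l,\qquad 0<\theta_1<1,\qquad 0<\theta_l<0.35\quad(l\ge2).
\end{equation}
By Sturm--Liouville theory, $v_l(-x)=(-1)^{l+1}v_l(x)$.

\begin{proposition}\label{p:v}
\begin{itemize}
\item[(a)] $\|v_l\|_\infty^2\le3/\pi$ for all $l$, and $\|v_l\|_\infty^2\le2.25/\pi$ for $l\ge3$.
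\item[(b)] If $\rho$ is even and nonincreasing in $|x|$, then $\int\rho v_1^2\ge\frac1\pi\int\rho$.
\item[(c)] If $\rho\in C^2(\bar I)$ is even, concave and zero at $\pm\pi/2$, then $\int\rho v_l^2\ge\frac3{4\pi}\int\rho$ for $l\ge2$.
\item[(d)] $\mu_2>3.1$.
\end{itemize}
\end{proposition}

\begin{proof}
We may take $v_1>0$. It is even and concave, which gives (a) for $l=1$. It also gives (b), by Chebyshev's integral inequality.

Let $l\ge2$, $v=v_l$ and $Q=\mu_l+V$. Since $\max Q\ge l^2$ and $\max Q-\min Q<1$, we have $\min Q>l^2-1$ and $\max Q/\min Q\le l^2/(l^2-1)$. Sonin's function $S=Qv^2+v'^2$ is even and satisfies
\[
S'=V'v^2,\qquad (S/Q)'=-V'v'^2/Q^2,\qquad \int S=2\int Qv^2.
\]
Thus $S$ decreases and $S/Q$ increases with $|x|$. Therefore
\[
v^2\le\frac SQ\le\frac{S(\pi/2)}{\min Q}\le\frac{2}{\pi}\,\frac{\max Q}{\min Q},
\]
which proves (a).

Next, $(v^2)''=2S-4Qv^2$ and $\int\rho(v^2)''=\int\rho''v^2\le0$. By Chebyshev's inequality,
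\[
\int\rho Qv^2\ge\frac12\int\rho S\ge\frac1\pi\int\rho\int Qv^2.
\]
This gives (c), because $\min Q/\max Q\ge3/4$.

For (d), take $l=2$ and define the Pr\"ufer angle by $\tan\vartheta=\sqrt Q\,v/v'$. It runs from $0$ to $\pi$ on $[0,\pi/2]$, and
\[
\vartheta'=\sqrt Q\,(1-e\sin2\vartheta),\qquad 0\le e=\frac{|V'|}{4Q^{3/2}}<0.044 .
\]
Hence
\[
\int_0^{\pi/2}\sqrt Q\,dx\ge\int_0^\pi(1+e\sin2\vartheta)\,d\vartheta\ge\pi-0.044.
\]
Jensen's inequality gives $\frac\pi2\sqrt{\mu_2+0.78}\ge\pi-0.044$, and so $\mu_2>3.1$.
\end{proof}

By \eqref{eig}, the sum $\sum_l(1+(\mu_l-E)^2)^{-1}$ is bounded uniformly in $E\in\R$. Expanding in eigenfunctions and using (a) and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{sup}
\|\psi\|_\infty\le C\bigl(\|\psi\|_{L^2}+\|(A-E)\psi\|_{L^2}\bigr),\qquad \psi\in H^2\cap H^1_0,\quad E\in\R .
\end{equation}

\subsection{Properties of the linear hyperbolic operator}

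Let $\omega^2=\mu_k-\delta$ and $U=u_\lambda(x)+z(\omega t,x)$, where $z$ is $2\pi$-periodic in time. Equation \eqref{eq} becomes
\begin{equation}\label{eqz}
Lz+G(z)=0,\qquad L=\omega^2\partial_t^2+A,
\end{equation}
where
\[
G(z)=\lambda(w+z)^{-2}-\lambda w^{-2}+Vz=gz^2-hz^3+O(z^4),\qquad g=3\lambda w^{-4},\quad h=4\lambda w^{-5}.
\]
We impose \eqref{sym} by working with series
\[
z=\sum_{j\in\mathbb Z}z_j(x)e^{ijt},\qquad z_{-j}=z_j\in C(\bar I;\R),\qquad z_j(-x)=(-1)^{j(k+1)}z_j(x).
\]
Every operator below acts in this symmetry class. We use the algebra norms
\[
|z|=\sum_j\|z_j\|_\infty,\qquad \|z\|_\sigma=\sum_j(1+|j|)^2e^{\sigma|j|}\|z_j\|_\infty\quad(\sigma\ge0).
\]
In each of them, $G$ is analytic on the ball of radius $1/2$, with uniform bounds. Let $\Pi_N$ be the projection onto $|j|\le N$.

The eigenfunctions of $L$ are $\cos(jt)v_l(x)$, with eigenvalues
\[
d_{j,l}(\delta)=\mu_l-j^2\mu_k+j^2\delta .
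\]
Here $j\ge0$, $l\ge1$ and $l+1\equiv j(k+1)\pmod 2$. We call such a pair $(j,l)$ a \emph{site}. A site is \emph{resonant} if $d_{j,l}(0)=0$. Given $c_0>0$, we call the site, and also its index $j$, \emph{singular} if $|d_{j,l}(\delta)|\le c_0$.

\begin{lemma}\label{l:sing}
There is $c_0>0$, depending only on $\lambda$, such that for all $k$ and all $0\le\delta\le c_0$:
\begin{itemize}
\item[(a)] $(1,k)$ is singular, $j=0$ is not, and each $j$ belongs to at most one singular site;
\item[(b)] if $j_1$ and $j_2$ are singular, then $j_1+j_2$ is not;
\item[(c)] if $j$ is singular, then $j+2$ is not.
\end{itemize}
In particular, every singular site other than $(1,k)$ has $j\ge4$.
\end{lemma}

\begin{proof}
Take $c_0<\mu_1/4$. Then (a) follows from \eqref{eig}. Moreover $\omega\ge ck$, so $\omega=\omega_k+O(c_0/k)$, and a singular site satisfies $\omega_l=j\omega+O(c_0/k)$ and $l\ge k$. The value $l=1$ occurs only when $j=k=1$.

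(b) Suppose that $(j_i,l_i)$, $i=1,2,3$, are singular and $j_3=j_1+j_2$. Then $\omega_{l_1}+\omega_{l_2}-\omega_{l_3}=O(c_0)$, while $l_1+l_2-l_3$ is odd. If all $l_i\ge2$, then \eqref{eig} gives $|\omega_{l_1}+\omega_{l_2}-\omega_{l_3}|>0.3$. Otherwise we may assume $l_1=1$. Then $l_2$ and $l_3$ are odd, so $\omega_{l_3}-\omega_{l_2}$ is either nonpositive or larger than $1.65$, while $0<\omega_1<1$. Both cases are impossible for small $c_0$.

(c) Suppose that $(j,l)$ and $(j+2,l')$ are singular. Then $l'-l$ is even and
\[
D=\omega_{l'}-\omega_l-2\omega_k=O(c_0/k).
\]
If $l'\le l+2k-2$, then $D\le-2\omega_1$ for $k=1$, and $D<-0.9$ for $k\ge2$. If $l'\ge l+2k$, then $l+2k\ge3k$, and Proposition~\ref{p:V} gives
\[
D\ge2\theta_k-\theta_{l+2k}\ge\frac{2\lambda}{k}-\frac{4.42\cdot2\lambda}{5k}>\frac{\lambda}{5k}.
\]
Again this is impossible for small $c_0$.
\end{proof}

We fix this $c_0$. Two counting facts will be needed.

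\begin{lemma}\label{l:count}
\begin{itemize}
\item[(a)] For each $J$, only finitely many triples $(k,j,l)$ with $4\le j\le J$ are resonant. The other triples with $4\le j\le J$ satisfy $|d_{j,l}(0)|\ge c(J)>0$.
\item[(b)] For small $\eta$ and each $j\ge1$, at most $C(1+j\eta)$ sites $(j,l)$ satisfy $|d_{j,l}(\delta)|\le1$ for some $\delta\in(\eta,2\eta]$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $d_{j,l}(0)=l^2-j^2k^2+j^2m_k-m_l$. For $j\ge4$,
\begin{equation}\label{above}
d_{j,l}(0)\ge(16-4.42)\,2\lambda\qquad\text{if } l\ge jk .
\end{equation}
If $l<jk$, then $d_{j,l}(0)\le-jk+1.26j^2$, which is less than $-1$ except for finitely many triples with $j\le J$. This proves (a).

In (b), $\mu_l$ lies in an interval of length $j^2\eta+2$, and $l\ge cj-1$. The claim follows from the gaps in \eqref{eig}.
\end{proof}

\subsection{The Lyapunov--Schmidt reduction}\label{s:LS}

Let $\eta$ be small, depending only on $\lambda$, and put
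\[
N_n=2^n\lceil\eta^{-8}\rceil,\qquad n\ge0 .
\]
Let $\cP_n$ be the partition of $(\eta,2\eta]$ into $N_n^2$ equal intervals. We first solve
\begin{equation}\label{trunc}
\Pi_N\bigl(Lz+G(z)\bigr)=0,\qquad z=\Pi_Nz,
\end{equation}
for $N=N_0$.

Fix $\Delta\in\cP_0$ and a point $\delta_\Delta\in\Delta$. Let $\cS$ be the set of sites with $j\le N_0$ that are singular at $\delta_\Delta$, and let $P$ be the orthogonal projection onto the corresponding eigenfunctions. For $j\le N_0$, each $d_{j,l}$ varies by at most $\eta$ on $\Delta$. Hence, by \eqref{sup}, the operators $P$ and $R=L^{-1}(\Pi_{N_0}-P)$ are bounded by $C$ in the norm $\|\cdot\|_1$, for all $\delta\in\Delta$.

Write $z=B+y$ with $B=Pz$. For $\|B\|_1\le c$, the range equation $y=-RG(B+y)$ has a unique small solution. It is analytic in $B$, and $y(B)=-R(gB^2)+O(\|B\|_1^3)$. Lemma~\ref{l:sing}(a),(b) gives $P(gB^2)=0$. So \eqref{trunc} reduces to
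\begin{equation}\label{bif}
LB+f(B)=0,\qquad f(B)=PG(B+y(B))=f_3(B)+O(\|B\|_1^4),
\end{equation}
where
\[
f_3(B)=-P\bigl[hB^3+2gB\,R(gB^2)\bigr].
\]

Let $v=v_k$ and $B^0=b\cos(t)v$. The derivative
\[
Df_3(B^0)\psi=-P\bigl[3h(B^0)^2\psi+2g\psi\,R(g(B^0)^2)+4gB^0R(gB^0\psi)\bigr]
\]
couples the index $j$ only with $j$ and $|j\pm2|$. By Lemma~\ref{l:sing}(c), it is diagonal on $\cS$. Expanding the products of cosines, we find
\[
f_3(B^0)=-\alpha(\delta)b^2B^0,\qquad Df_3(B^0)\cos(jt)v_l=-\beta_{j,l}(\delta)\,b^2\cos(jt)v_l
\]
for $(j,l)\in\cS\setminus\{(1,k)\}$, where
\begin{align*}
\alpha(\delta)&=\tfrac34\int hv^4+\langle gv^2,A^{-1}gv^2\rangle+\tfrac12\langle gv^2,(A-4\omega^2)^{-1}gv^2\rangle,\\
\beta_{j,l}(\delta)&=\tfrac32\int hv^2v_l^2+\langle gv_l^2,A^{-1}gv^2\rangle+\sum_\pm\langle gvv_l,(A-(j\pm1)^2\omega^2)^{-1}gvv_l\rangle .
\end{align*}
The term with $j+1$ is absent if $j=N_0$. Each resolvent acts on functions of one parity. Since $0$, $2$ and $j\pm1$ are not singular, $|\alpha|$ and $|\beta_{j,l}|$ are bounded by $C$. We define $\alpha_k=\alpha(0)$, so that $\alpha(\delta)=\alpha_k+O(\delta)$.

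\subsection{The bifurcation equation}

The following proposition replaces the usual twist and non-resonance hypotheses.

\begin{proposition}\label{p:twist}
For every $k$ we have $\alpha_k\ge c$. Every resonant site $(j,l)\ne(1,k)$ satisfies $\beta_{j,l}(0)<j^2\alpha_k$.
\end{proposition}

\begin{proof}
Put
\[
H=\int hv^4,\qquad \rho=A^{-1}(gv^2),\qquad M=\int g\rho v^2,\qquad H'=\int hv^2v_l^2,\qquad M'=\int g\rho v_l^2 .
\]
The function $\rho$ is positive and even, and it is concave because $-\rho''=V\rho+gv^2$. We have $H\ge\frac1\pi\min h$ and $g^2=\frac98Vh<1.42h$. At a resonant site, $j\ge4$ and $l\ge3$, and
\begin{equation}\label{beta}
\beta_{j,l}(0)\le\Bigl(\frac32+\frac{1.42}{d_-}+\frac{1.42}{d_+}\Bigr)H'+M' .
\end{equation}
Here $d_\pm$ is the least positive number $d_{j\pm1,l'}(0)$ over the sites $(j\pm1,l')$.

\emph{Case $k=1$.} The only negative eigenvalue of $A-4\mu_1$ on even functions is $-3\mu_1$. Hence
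\[
\alpha_1\ge\tfrac34H+\tfrac56M .
\]
Proposition~\ref{p:v}(a),(b), applied to the weights $hv^2$ and $g\rho$, gives $H'\le2.25H$ and $M'\le2.25M$. All sites have odd second index, and $\omega_{l-2}<\omega_l-\omega_1$. Therefore
\[
d_-=(2j-1)\mu_l/j^2>54/j^2,\qquad d_+\ge(l+2)^2-1.26-(l+1)^2>7 .
\]
By \eqref{beta}, $\beta_{j,l}(0)\le(4+0.06j^2)H+2.25M$. This is less than $j^2\alpha_1$ for $j\ge4$.

\emph{Case $k\ge2$.} The negative eigenvalues of $A-4\mu_k$ on even functions have index at most $2k-1$. Their modulus is at least $4\mu_k-(2k-1)^2>3.4$, by Proposition~\ref{p:v}(d) for $k=2$ and by \eqref{eig} for $k\ge3$. Hence
\[
\alpha_k\ge\Bigl(\frac34-\frac{0.71}{3.4}\Bigr)H+M\ge\frac12H+M .
\]

We claim that $j\ge6$. By \eqref{above}, $l\le jk-1$, and by parity $l\le jk-2$ when $j$ is odd. For $j=4$, resonance would give $16m_k>8k-1$. This is false, since $m_2<0.9$ and $m_k<1.26$. For $j=5$, it would give $25m_k>20k-4$, which is also false.

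The sites $(j\pm1,l')$ have $l'\ne l\pm k$ by parity, and $(j\pm1)\omega_k=\omega_l\pm\omega_k$. So \eqref{eig} gives $|\omega_{l'}-(j\pm1)\omega_k|>0.3$, and $d_\pm>0.3\cdot5\cdot1.65>2.4$. By the Cauchy--Schwarz inequality and Propositions~\ref{p:V} and~\ref{p:v},
\[
H'\le H\Bigl(\frac{\int hv_l^4}{H}\Bigr)^{1/2}\le H\sqrt{1.64^5\cdot2.25}<5.2H,
\]
\[
M'\le\frac{2.25}{\pi}\max g\int\rho\le3\,\frac{\max g}{\min g}\,M<22M .
\]
Then \eqref{beta} gives $\beta_{j,l}(0)<14H+22M<36\alpha_k$.
\end{proof}

\begin{proposition}\label{p:start}
There is a union $\cE^0$ of intervals of $\cP_0$, with $|(\eta,2\eta]\setminus\cE^0|=o(\eta)$ uniformly in $k$, having the following property. For $\delta\in\cE^0$, equation \eqref{trunc} with $N=N_0$ has a solution $z^0$, smooth in $\delta$ on each interval, such that
\[
\|z^0-\sqrt{\delta/\alpha_k}\cos(t)v_k\|_1\le C\eta .
\]
The operator $\cL_0=\Pi_{N_0}(L+G'(z^0))\Pi_{N_0}$ has no eigenvalue in $(-c\eta,c\eta)$.
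\end{proposition}

\begin{proof}
Take $b^2=\delta/\alpha(\delta)$, so that $LB^0+f_3(B^0)=0$. Choose $K$, depending only on $\lambda$, with $b^2|\beta_{j,l}|\le K\eta/2$. Choose an integer $J\ge4$ with $J^2\ge K+1$. Call $\delta$ \emph{good} if
\[
|d_{j,l}(\delta)|\ge(K+1)\eta\qquad\text{for all sites with } J<j\le N_0 .
\]

Fix $J'>J$. By Lemma~\ref{l:count}(a), this inequality holds automatically for $J<j\le J'$ when $\eta$ is small in terms of $J'$. This includes the resonant sites, where $d_{j,l}=j^2\delta$. By Lemma~\ref{l:count}(b), the points that are not good have measure at most
\[
C\sum_{J'<j\le N_0}(1+j\eta)\frac{\eta}{j^2}\le C\eta\Bigl(\frac1{J'}+\eta\log N_0\Bigr).
\]
Since $J'$ is arbitrary, this measure is $o(\eta)$. Let $\cE^0$ be the union of the intervals $\Delta\in\cP_0$ that contain a good point, and take that point as $\delta_\Delta$.

For $\delta\in\Delta$, the operator $D=L+Df_3(B^0)$ on the range of $P$ is diagonal. Its entry at $(1,k)$ is $-2\delta$. The other entries are $d_{j,l}-b^2\beta_{j,l}$, and there are three cases.
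\begin{itemize}
\item If $j>J$, the entry has modulus at least $K\eta/2$.
\item If $j\le J$ and the site is not resonant, its modulus is at least $c(J)/2$.
\item If $j\le J$ and the site is resonant, it equals $\delta\,(j^2-\beta_{j,l}(0)/\alpha_k+o(1))$. This is at least $c\eta$, by Proposition~\ref{p:twist} and the finiteness in Lemma~\ref{l:count}(a).
\end{itemize}
Thus $\|D^{-1}\|\le C/\eta$. With $B=B^0+\xi$, equation \eqref{bif} reads
\[
\xi=-D^{-1}\bigl[f(B^0+\xi)-f_3(B^0)-Df_3(B^0)\xi\bigr].
\]
The bracket is $O(\eta^2)$ at $\xi=0$. On any ball $\|\xi\|_1\le C\eta$, its Lipschitz constant is $O(\eta^{3/2})$. The contraction principle gives $B$ and $z^0=B+y(B)$, with the stated bound and smooth dependence on $\delta$.

The block of $\cL_0$ on the range of $\Pi_{N_0}-P$ has an inverse bounded by $C$. Its Schur complement is $L+Df(B)=D+O(\eta^{3/2})$. Hence $\|\cL_0^{-1}\psi\|_1\le C\eta^{-1}\|\psi\|_1$. Applying this to eigenfunctions proves the last claim.
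\end{proof}

\subsection{The Newton iteration}

Put $\gamma_n=N_n^{-1/4}$ and $\sigma_n=N_n^{-1/2}$. For a real multiplier $W$, the operator $\Pi_N(L+W)\Pi_N$ is self-adjoint in $L^2$, is bounded below, and has compact resolvent.

\begin{lemma}\label{l:CT}
Let $N=N_n$ and $\|W\|_{\sigma_n}\le1$. If $\cL=\Pi_N(L+W)\Pi_N$ has no eigenvalue in $(-\gamma_n,\gamma_n)$, then
\[
|\cL^{-1}F|\le CN^{3/4}|F|,\qquad \|\cL^{-1}F\|_{\sigma_n}\le CN^3\|F\|_{\sigma_n}.
\]
\end{lemma}

\begin{proof}
Let $0\le\sigma\le\sigma_n$. Conjugation by the Fourier multiplier $e^{\sigma|j|}$ changes $\cL$ by an operator whose $L^2$ norm is at most
\[
\sum_j(e^{\sigma|j|}-1)\|W_j\|_\infty\le\sigma_n\le\gamma_n/2 .
\]
So $\psi=\cL^{-1}F$ satisfies $\|e^{\sigma|j|}\psi\|_{L^2}\le2\gamma_n^{-1}\|e^{\sigma|j|}F\|_{L^2}$. Apply \eqref{sup} to $(A-j^2\omega^2)\psi_j=F_j-(W\psi)_j$, and sum over $|j|\le N$ with the Cauchy--Schwarz inequality. This gives
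\[
\sum_j e^{\sigma|j|}\|\psi_j\|_\infty\le CN^{3/4}\sum_j e^{\sigma|j|}\|F_j\|_\infty ,
\]
and both claims follow.
\end{proof}

\begin{proposition}\label{p:newton}
There are Borel sets $\cE^0\supset\cE^1\supset\cdots$ with $|\cE^{n-1}\setminus\cE^n|\le C\gamma_n$, and for $\delta\in\cE^n$ there is a solution $z^n$ of \eqref{trunc} with $N=N_n$, such that:
\begin{itemize}
\item[(i)] $\|z^n-z^{n-1}\|_{\sigma_n}\le\exp(-N_n^{1/3})$ if $n\ge1$;
\item[(ii)] $\cL_n=\Pi_{N_n}(L+G'(z^n))\Pi_{N_n}$ has no eigenvalue in $(-\gamma_n,\gamma_n)$;
\item[(iii)] $|z^n(\delta)-z^n(\delta')|\le1/N_n$ if $\delta,\delta'\in\cE^n$ lie in the same interval of $\cP_n$.
\end{itemize}
\end{proposition}

\begin{proof}
For $n=0$, property (ii) holds because $\gamma_0\le\eta^2$. Differentiating \eqref{trunc} gives $\cL_0\partial_\delta z^0=\partial_t^2z^0$. So $|\partial_\delta z^0|\le CN_0^{3/4}$ by Lemma~\ref{l:CT}, and (iii) follows.

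Assume the claims up to $n-1$, and write $N=N_n$ and $W=G'(z^{n-1})$. By (i) and Proposition~\ref{p:start}, both $z^{n-1}$ and $W$ are $O(\sqrt\eta)$ in the norm $\|\cdot\|_{\sigma_{n-1}}$.

\emph{Step 1: the set $\cE^n$.} For each $\Delta\in\cP_n$ that meets $\cE^{n-1}$, choose $\delta_\Delta\in\Delta\cap\cE^{n-1}$. Let $\Lambda_\Delta(\delta)$ be the compression of $L(\delta)+W(\delta_\Delta)$ to the indices $N/4\le|j|\le N$. We obtain $\cE^n$ from $\cE^{n-1}$ by removing all $\delta\in\Delta$ for which $\Lambda_\Delta(\delta)$ has an eigenvalue in $(-\gamma_{n-1},\gamma_{n-1})$.

Since $\partial_\delta\Lambda_\Delta=j^2\ge N^2/16$, each ordered eigenvalue removes an interval of length at most $C\gamma_nN^{-2}$. These eigenvalues differ by less than $1/2$ from the ordered numbers $d_{j,l}(\delta_\Delta)$. So the number of eigenvalues that remove anything from $\Delta$ is at most the number of sites with $N/4\le j\le N$ and $|d_{j,l}(\delta_\Delta)|\le1$.

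A given site satisfies this inequality on a $\delta$-interval of length at most $32N^{-2}$, hence for at most $C/\eta$ intervals $\Delta$. By Lemma~\ref{l:count}(b), at most $C(N+\eta N^2)\le C\eta N^2$ sites occur in total. The removed measure is therefore at most
\[
C\gamma_nN^{-2}\cdot\eta^{-1}\cdot\eta N^2=C\gamma_n .
\]

\emph{Step 2: the spectral gap.} Let $\delta\in\cE^n\cap\Delta$ and $\cL=\Pi_N(L+W)\Pi_N$. Choose even Fourier multipliers $\chi_1(j)$ and $\chi_2(j)$, with Lipschitz constants at most $C/N$, such that
\[
\chi_1^2+\chi_2^2=1,\qquad \chi_1=0\ \text{ for }|j|\ge N/2,\qquad \chi_2=0\ \text{ for }|j|\le N/4 .
\]
Their commutators with $\cL$ have $L^2$ norm at most $CN^{-1}\sum|j|\|W_j\|_\infty\le C/N$. By (iii), $|W(\delta)-W(\delta_\Delta)|\le C/N$. Using the gap of $\cL_{n-1}$ for $\chi_1\psi$ and that of $\Lambda_\Delta(\delta)$ for $\chi_2\psi$, we get
\[
\gamma_{n-1}\|\chi_i\psi\|_{L^2}\le\|\chi_i\cL\psi\|_{L^2}+CN^{-1}\|\psi\|_{L^2},\qquad i=1,2 .
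\]
Summing the squares gives
\[
\|\cL\psi\|_{L^2}\ge(\gamma_{n-1}-C/N)\|\psi\|_{L^2}\ge1.1\gamma_n\|\psi\|_{L^2}.
\]

\emph{Step 3: the correction.} The residual $r=(\Pi_N-\Pi_{N/2})G(z^{n-1})$ satisfies
\[
\|r\|_{\sigma_n}\le e^{-(\sigma_{n-1}-\sigma_n)N/2}\|G(z^{n-1})\|_{\sigma_{n-1}}\le e^{-\sqrt N/5}.
\]
By Lemma~\ref{l:CT}, the map
\[
\psi\mapsto-\cL^{-1}\bigl(r+\Pi_N[G(z^{n-1}+\psi)-G(z^{n-1})-W\psi]\bigr)
\]
is a contraction of the ball $\|\psi\|_{\sigma_n}\le\exp(-N^{1/3})$. Its fixed point gives a solution $z^n=z^{n-1}+\psi$ satisfying (i). Property (ii) follows from Step~2.

For (iii), let $u=z^n(\delta)-z^n(\delta')$. By (i) and the induction hypothesis, $|u|\le C/N$. Subtracting the two equations gives
\[
\cL_n(\delta)u=(\delta-\delta')\,\partial_t^2z^n(\delta')+O(|u|^2).
\]
The right side is $O(N^{-2})$ in the norm $|\cdot|$. By Lemma~\ref{l:CT}, $|u|\le CN^{-5/4}\le1/N$.
\end{proof}

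\subsection{Proof of Theorems \ref{t:main} and \ref{t:period}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\sum\gamma_n\le C\eta^2$, the set $\bigcap_n\cE^n$ omits a part of $(\eta,2\eta]$ of measure $o(\eta)$, uniformly in $k$. Let $\cE_k$ be the union of these sets over all small dyadic $\eta$.

For $\delta\in\cE_k$, the functions $z^n$ converge to a solution $z$ of \eqref{eqz}. By (i) and Proposition~\ref{p:start}, the remainder $r=z-\sqrt{\delta/\alpha_k}\cos(t)v_k$ satisfies $|\partial_t^mr|\le C_m\delta$ for every $m$. The identity
\[
r_{xx}=\omega^2r_{tt}-Vr+G(z)+\delta\sqrt{\delta/\alpha_k}\cos(t)v_k
\]
and the boundary conditions then bound all $x$-derivatives inductively, with constants depending on $k$. The period is minimal because $z_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:period}]
The first claim follows from Theorem~\ref{t:main} and Proposition~\ref{p:none}.

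For the second, fix a small $\eta$ and let $\Omega_k=\{\sqrt{\mu_k-\delta}:\delta\in\cE_k,\ \delta<\eta\}$. Then $|\Omega_k|\ge\eta/(4k)$ and $\Omega_k\subset(k-2/k,k)$. If $j\omega\in\Omega_k$ for some $j$ and $k$, there is a smooth free vibration of period $2\pi/\omega$ within distance $C\sqrt\eta$ of $u_\lambda$.

Let $\nu>0$ be irrational. By Dirichlet's theorem, $|\nu-k/j|\le j^{-2}$ for infinitely many pairs $(j,k)$. For these pairs, the set $j^{-1}\Omega_k$ lies within $C_\nu j^{-2}$ of $\nu$ and has measure at least $c_\nu\eta j^{-2}$. So $\nu$ is not a density point of the complement of $\bigcup_{j,k}j^{-1}\Omega_k$. By Lebesgue's density theorem, this complement is a null set in $(0,\infty)$. Letting $\eta\to0$ along a sequence proves the claim.

Finally, \eqref{eig} gives $|\mu_l-j^2|\ge c$ for all integers $j\ge0$ and $l\ge1$. If $u_\lambda+z$ is a $2\pi$-periodic solution and $\|z\|_\infty$ is small, then
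\[
c\|z\|_{L^2}\le\|G(z)\|_{L^2}\le C\|z\|_\infty\|z\|_{L^2}.
\]
Hence $z=0$.
\end{proof}

\section{Global continuation of the branches with rational frequency}\label{sec:3}

Let $\omega=p/q$ in lowest terms, and translate $I$ to $(0,\pi)$. Let $Y$ be the space of continuous functions that are even and $2\pi/\omega$-periodic in $t$ and vanish at $x=0,\pi$, with the maximum norm $\|\cdot\|$. Constants may now depend on $\omega$. We handle the infinite-dimensional kernel of $\Box=\partial_t^2-\partial_x^2$ through the monotonicity of the nonlinearity, following \cite{Ra67,Ra71,BN}.

\subsection{The kernel of the wave operator}

The kernel $\cN$ of $\Box$ among the $2\pi/\omega$-periodic $L^2$ functions consists of the functions
\[
v=\phi(t+x)-\phi(t-x),
\]
where $\phi$ is $2\pi/p$-periodic with mean zero. For a $2\pi/\omega$-periodic function $F$, put
\[
F_\pm(s,x)=\frac1q\sum_{m=0}^{q-1}F(s+2\pi m\pm x,x),\qquad \cM F(s)=\int_0^\pi(F_--F_+)(s,x)\,dx .
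\]
A change of variables shows that $F\perp\cN$ if and only if $\cM F=0$. Also $\cM v=2\pi\phi$ for $v\in\cN$. Hence the orthogonal projection $P_\cN$ is bounded on continuous functions.

Let $\Box^{-1}$ be the inverse of $\Box$ on $\cN^\perp$, extended by zero on $\cN$. Since $|l-j\omega|\ge1/q$ whenever $l\ne j\omega$, we have $\sum_{l\ne j\omega}(l^2-j^2\omega^2)^{-2}<\infty$. So $\Box^{-1}$ is compact from $L^2$ to $C^0$.

\begin{lemma}\label{l:kernel}
Let $a$ be continuous and $2\pi/\omega$-periodic, with $0<a_0\le a\le a_1$. Then $v\mapsto P_\cN(av)$ is an isomorphism of $\cN\cap C^0$, and its inverse is bounded in terms of $a_0$ and $a_1$.
\end{lemma}

\begin{proof}
For $F\in\cN\cap C^0$, the Lax--Milgram theorem gives a unique $v\in\cN$ with $P_\cN(av)=F$, and $\|\phi\|_{L^2}\le C\|F\|$. The identity $\cM(av)=\cM F$ reads
\[
\phi(s)\int_0^\pi(a_-+a_+)\,dx=\cM F(s)+\int_0^\pi\bigl[a_-(s,x)\phi(s-2x)+a_+(s,x)\phi(s+2x)\bigr]dx .
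\]
The right side is continuous and bounded by $C\|F\|$, and the coefficient of $\phi(s)$ is at least $2\pi a_0$.
\end{proof}

The periodic solutions in $Y$ are the zeros of the smooth map
\[
\Phi(\lambda,U)=(1-P_\cN)U+\lambda(\Box^{-1}+P_\cN)(1+U)^{-2}.
\]
With $a=2\lambda(1+U)^{-3}$, its derivative is $D_U\Phi=(1-P_\cN)-P_\cN a-\Box^{-1}a$. The first two terms form an isomorphism by Lemma~\ref{l:kernel}, and the third is compact. So $D_U\Phi$ is Fredholm of index zero.

\begin{lemma}\label{l:compact}
For each $\varepsilon>0$, the solutions in $Y$ with $0<\lambda\le\lambda_*$ and $1+U\ge\varepsilon$ form a relatively compact set. Those with $\lambda$ small, in terms of $\varepsilon$, are steady states.
\end{lemma}

\begin{proof}
The components $(1-P_\cN)U=-\lambda\Box^{-1}(1+U)^{-2}$ lie in a compact set. Since $U>-1$, the function $P_\cN U$ is bounded below. It changes sign under $(t,x)\mapsto(t+\pi,\pi-x)$, so it is bounded above as well. Thus $U$ is bounded.

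Let $U$ and $\tilde U$ be two such solutions, or time translates of them, possibly with different voltages. Then $P_\cN[(1+U)^{-2}-(1+\tilde U)^{-2}]=0$. By the mean value theorem and Lemma~\ref{l:kernel},
\[
\|U-\tilde U\|\le C_\varepsilon\|(1-P_\cN)(U-\tilde U)\| .
\]
This gives the compactness. If $\tilde U$ is a time translate of $U$, the right side is at most $C'_\varepsilon\lambda\|U-\tilde U\|$. So $\tilde U=U$ when $\lambda$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{t:global}}

We use the following global form of the Crandall--Rabinowitz theorem \cite{CR}, due to Shi and Wang \cite[Theorem 4.3]{SW}. Let $F(\lambda,z)$ be a smooth map between Banach spaces, defined on a connected open set. Assume that $F(\lambda,0)=0$ and that $D_zF$ is everywhere Fredholm of index zero. Assume also that $\ker D_zF(\lambda_1,0)=\R\psi$, and that $\partial_\lambda D_zF(\lambda_1,0)\psi$ is not in the range of $D_zF(\lambda_1,0)$. Then, near $(\lambda_1,0)$, the closure of the set of nontrivial zeros is a curve through that point. The component of this closure containing $(\lambda_1,0)$ is either not compact in the domain, or contains a point $(\lambda_2,0)$ with $\lambda_2\ne\lambda_1$.

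Let $\cV$ be the set of $(\lambda,U)\in(0,\lambda_*)\times Y$ with $U>-1$, with the curve of unstable steady states removed. It is open and connected, and the solutions in $\cV$ other than $(\lambda,u_\lambda)$ are free vibrations. Take the closure in $\cV$ of the set of free vibrations, add the point $(\lambda_0,u_{\lambda_0})$, and let $\cC$ be the component of that point.

Suppose that both (a) and (b) fail. By Lemma~\ref{l:compact} and Proposition~\ref{p:none}, $\cC$ is compact in $\cV$. As in \cite{Ki,GL}, we pass to the highest harmonic. Consider all $j\ge1$ such that $\omega_l(\lambda)=j\omega$ for some $l$ and some $(\lambda,u_\lambda)\in\cC$. The value $j=1$ occurs. These $j$ are bounded, because
\[
j\omega/q\le l^2-j^2\omega^2=m_l<1.26 .
\]
Take the largest one, attained at $\lambda_1$ with index $l$, and put $\Omega=j\omega$.

Restrict $F(\lambda,z)=\Phi(\lambda,u_\lambda+z)$ to functions of period $2\pi/\Omega$. By the maximality of $j$, the kernel at $\lambda_1$ is spanned by $\psi=\cos(\Omega t)v_l$. The transversality condition holds because $\iint\partial_\lambda V\,\psi^2>0$. The resulting component is a closed subset of $\cC$, hence compact. So it contains a point $(\lambda_2,u_{\lambda_2})$ with $\lambda_2\ne\lambda_1$.

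The linearization at $\lambda_2$ has a nontrivial kernel. By maximality, $\omega_{l'}(\lambda_2)=\Omega$ for some $l'$. Since $l'-1<\omega_{l'}<l'$, we have $l'=l$. This contradicts the strict monotonicity of $\omega_l$, and so (a) or (b) holds.

Finally, suppose that $\lambda_0$ is non-resonant. We have $|\mu_l-j^2\omega^2|\ge2\lambda$ if $l=j\omega$, and $|\mu_l-j^2\omega^2|\ge(l+j\omega)/q-1.26$ otherwise. So for $\lambda$ near $\lambda_0$, all divisors except the one at $(1,k)$ are bounded away from zero. The reduction of Section~\ref{s:LS} then applies with $\cS=\{(1,k)\}$ and without truncation, and it depends smoothly on $\lambda$. For $B=b\cos(t)v_k$ with $b\ne0$, the bifurcation equation becomes
\[
\mu_k(\lambda)-\omega^2=\alpha_k(\lambda_0)\,b^2+O\bigl(|b|^3+|\lambda-\lambda_0|\,b^2\bigr).
\]
Since $\mu_k'<0$, the implicit function theorem gives the stated curve. The $C^m$ bounds follow as in the proof of Theorem~\ref{t:main}. By the local uniqueness in the Crandall--Rabinowitz theorem, this curve coincides with $\cC$ near $(\lambda_0,u_{\lambda_0})$. \qed

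\section{Conclusion}

Equation \eqref{eq} has free vibrations exactly when the voltage is below pull-in. At each such voltage, every linear mode continues to a Cantor family of nonlinear oscillations, including the modes in exact resonance. We close with three questions that the present arguments leave open.

\begin{enumerate}
\item We do not know whether the sets $\cE_k$ can be taken to be intervals. Inside a gap, a high mode must be treated nonlinearly. The computations in \cite{FM} for the cubic wave equation suggest that the solution set is intricate there.
\item We have not shown that the periods in Theorem~\ref{t:period} can be made minimal. A natural approach is to excite two high modes with coprime indices $j$.
\item We have not excluded alternative (b) in Theorem~\ref{t:global}, nor decided whether a branch can approach touchdown while $\lambda$ stays away from zero.
\end{enumerate}

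\end{document}
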